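# Normalizing Linear Temporal Logic with Polynomial Blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Manna, and Pnueli proved in 1992 that every formula of Linear Temporal Logic (LTL) has an equivalent in the class $\Delta_2$, where strong and weak temporal operators alternate at most once along each branch. Their construction has a non-elementary blow-up. Sickert and Esparza reduced it to a single exponential in 2020, and Esparza, Rubio, and Sickert later obtained a single exponential bound with rewrite rules. We show that the exponential can be removed. Every LTL formula of length $n$ has an equivalent $\Delta_2$-formula of length $n^{O(1)}$, computable in polynomial time. Length is the size of the syntax tree: the construction neither shares subformulas nor introduces propositions. Instead of guessing which subformulas hold infinitely often, it guesses one of polynomially many deadlines by which all of them must show up.

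## 1 Introduction

Linear Temporal Logic has been a standard specification language since Pnueli's work of 1977 [14]. Lichtenstein, Pnueli, and Zuck [10] and Manna and Pnueli [12] classified its properties in the *safety-progress hierarchy*. The top class, reactivity, contains every property that LTL can express. Chang, Manna, and Pnueli [4] characterized the classes by counting alternations between strong operators, such as until, and weak operators, such as weak until. Their result implies the *Normalization Theorem*: one alternation is always enough. In the notation of [3], every formula is equivalent to a formula of $\Delta_2$.

The original proof passes through automata and star-free expressions [19] and has a non-elementary blow-up. The translations of Maler and Pnueli [11] and of Boker, Lehtinen, and Sickert [1] lead from counter-free automata to normal forms at doubly and triply exponential cost. Sickert and Esparza [15], building on [5], gave a direct procedure that turns a formula of length $n$ into a $\Delta_2$-formula of length $2^{2n+O(1)}$. Esparza, Rubio, and Sickert [6] gave a rewrite system that often does much less work, with worst-case bound $4^{7n}$. The journal version [7] of these two papers notes that no lower bound is known. The exponential normal form remains in use, for example in the recent translation of LTL into the finite-trace logic LTLf+ [18].

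Both direct procedures are exponential for the same reason: they distinguish cases according to which subformulas hold infinitely often. In this paper we avoid that case distinction.

**Main theorem.** *Every LTL formula of length $n$ is equivalent to a $\Delta_2$-formula of length $n^{O(1)}$, which can be computed in polynomial time.*

The output is even in the stricter normal form of [6].

Our main tool is a *timer*, a formula that assigns to each position a finite deadline. Suppose every subformula that holds infinitely often also holds before each deadline. Then "infinitely often" can be replaced by "before the deadline", which is expressible with strong operators alone and also with weak operators alone. We construct a polynomial list of short timers such that, on each word, one of them is good enough.

The difficulty is that a timer is built from subformulas, and evaluating these takes timers in turn. Nesting therefore multiplies both the length of the timers and their number. Most of the proof is spent keeping these two products polynomial.

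Several ingredients have precedents. Treating "infinitely often" as an operator of its own follows [6], and our last stage adapts the rewriting of [15]. Bounding eventualities by changes of a signal recalls the alternating-colour technique of [9], although there the signal is a fresh proposition. We decompose formulas by tree contraction [2, 13] and heavy paths [16]. The weights in Lemma 4.13 follow Gottlob's treatment of trees of NP queries [8].

Section 2 fixes notation and Section 3 recalls the hierarchy. Section 4 contains the construction and its proof. Section 5 summarizes the algorithm, and Section 6 gives some consequences.

## 2 Preliminaries

A *word* is an infinite sequence of subsets of a finite set $Ap$ of propositions. Its positions are $0,1,2,\dots$, and $[i,j]$ denotes an interval of positions. Logarithms have base 2.

**Definition 2.1.** LTL formulas are given by
$$\varphi ::= \mathbf{tt}\mid\mathbf{ff}\mid a\mid\neg a\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mathbf X\varphi\mid\varphi\,\mathbf U\,\varphi\mid\varphi\,\mathbf W\,\varphi\mid\varphi\,\mathbf M\,\varphi\mid\varphi\,\mathbf R\,\varphi$$
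with $a\in Ap$. The *length* $|\varphi|$ is the number of nodes of the syntax tree.

**Definition 2.2.** Literals and Boolean connectives have their usual meaning. At position $i$:

- $\mathbf X\varphi$ holds if $\varphi$ holds at $i+1$.
- $\varphi\,\mathbf U\,\psi$ holds if $\psi$ holds at some $k\ge i$ and $\varphi$ holds throughout $[i,k-1]$.
- $\varphi\,\mathbf M\,\psi$ holds if $\varphi$ holds at some $k\ge i$ and $\psi$ holds throughout $[i,k]$.
- $\varphi\,\mathbf W\,\psi$ holds if $\varphi\,\mathbf U\,\psi$ does, or if $\varphi$ holds from $i$ on.
- $\varphi\,\mathbf R\,\psi$ holds if $\varphi\,\mathbf M\,\psi$ does, or if $\psi$ holds from $i$ on.

We put $\mathbf F\varphi=\mathbf{tt}\,\mathbf U\,\varphi$ and $\mathbf G\varphi=\mathbf{ff}\,\mathbf R\,\varphi$. Two formulas are *equivalent* if they agree at position 0 of every word.

Our constructions never depend on a word. To prove them correct, we fix a word and identify each formula with the set of positions where it holds. The operators then apply to arbitrary sets of positions.

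A set *recurs* if it is infinite. A statement holds *late* if it holds at all but finitely many positions. We write $x\approx y$ if the sets $x$ and $y$ agree late. All our operators look only forward, so they preserve $\approx$.

For functions on positions, $f\lesssim f'$ means that $f(i)\le f'(i)$ late, and $f^k$ is the $k$-th iterate. All such functions below are nondecreasing and satisfy $f(i)\ge i$. Hence composition preserves $\lesssim$, and deleting a factor from a composition cannot increase it.

We use one standard result, which follows from carry-save addition (see [17]).

**Fact 2.3.** The function "at least $t$ of $N$ inputs are true" has a formula over $\wedge,\vee,\neg$ of length $N^{O(1)}$, constructible in polynomial time.

## 3 The Safety-Progress Hierarchy

**Definition 3.1 ([3, 4]).** The class $\Sigma_0=\Pi_0$ consists of the formulas without temporal operators. The class $\Sigma_{i+1}$ is the closure of $\Pi_i$ under $\wedge,\vee,\mathbf X,\mathbf U,\mathbf M$. The class $\Pi_{i+1}$ is the closure of $\Sigma_i$ under $\wedge,\vee,\mathbf X,\mathbf W,\mathbf R$. The class $\Delta_i$ is the closure of $\Sigma_i\cup\Pi_i$ under $\wedge,\vee$.

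Among LTL-definable properties, $\Sigma_1,\Pi_1,\Delta_1,\Sigma_2,\Pi_2,\Delta_2$ capture guarantee, safety, obligation, persistence, recurrence, and reactivity, respectively.

**Theorem 3.2 (Normalization Theorem [4, 10, 12]).** Each LTL formula has an equivalent in $\Delta_2$.

We do not use this theorem, and so obtain another proof of it.

**Example 3.3.** On $\mathbf{FG}\bigvee_{l\le k}(a_l\wedge\mathbf{GF}b_l)$, the procedures of [6, 15] distinguish all $2^k$ possible sets of recurring $b_l$.

Suppose instead that we know only two things: exactly $t\ge1$ of the $b_l$ recur, and from infinitely many positions $b_j$ is the last of these to show up. Let $c$ say that at least $t$ of the formulas $\neg b_j\,\mathbf U\,b_l$ hold. Then $c$ recurs, and
$$\mathbf{GF}b_l\;\approx\;\neg c\,\mathbf U\,(\neg b_j\,\mathbf U\,b_l)\qquad\text{for every }l.$$
Since $c$ and $b_j$ recur, each $\mathbf U$ on the right may be replaced by $\mathbf W$. Thus $k^2+1$ cases suffice.

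## 4 A Polynomial Normalization Procedure

We aim at the following special case of the normal form of [6].

**Definition 4.1.** A formula is in *normal form* if it is a disjunction of formulas $\mathbf{GF}\gamma\wedge\sigma$ with $\gamma\in\Sigma_1$ and $\sigma\in\Sigma_2$.

It suffices to treat inputs without $\mathbf X$. Indeed, we can push $\mathbf X$ down to the literals, regard each $\mathbf X^ka$ as a proposition, normalize, and substitute back. This costs a factor of at most $n$.

Eventually constant words will be handled separately at the end. On every other word, $m_\circ=a\wedge\mathbf X\neg a$ recurs for some proposition $a$. In Stages 1 and 2 we fix $a$ and **consider only words on which $m_\circ$ recurs**.

The construction has three stages.

1. We express the late behaviour of each subformula in an auxiliary logic, nesting tests for recurrence only to logarithmic depth.
2. We construct polynomially many timers, one of which can replace all these tests.
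3. We assemble the normal form, with one disjunct for each timer.

### Stage 1: Reducing the nesting of recurrence tests

For a set $g$, let $\nu_g(i)$ be the first position $j\ge i$ in $g$ if $g$ recurs. If $g$ does not recur, let $\nu_g(i)=i$.

**Definition 4.2.** *Window formulas* are built from propositions and constants with $\neg,\wedge,\vee,\mathbf X$ and the operator $\langle g\rangle x$. The latter holds at $i$ if $x$ holds somewhere in $[i,\nu_g(i)]$. We call $g$ its *guard*. The *weight* $\|x\|$ is computed like the length, except that
$$\|\langle g\rangle x\|=2\|g\|+\|x\|+1.$$

Polynomial weight thus implies logarithmic nesting of guards. We abbreviate $[g]x=\neg\langle g\rangle\neg x$ and $\mathrm{rec}(g)=\langle g\rangle g$. Then $\mathrm{rec}(g)\approx\mathbf{tt}$ if $g$ recurs, and $\mathrm{rec}(g)\approx\mathbf{ff}$ otherwise. We also put $\mathrm{first}()=\mathbf{ff}$ and
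$$\mathrm{first}(x_1,\dots,x_r)=x_1\vee\bigl(\neg\mathrm{rec}(x_1)\wedge\mathrm{first}(x_2,\dots,x_r)\bigr).$$
This formula agrees late with the first recurring $x_l$, or with $\mathbf{ff}$ if there is none. Its weight is $O(1+\sum_l\|x_l\|)$.

We want a window formula $\Theta(\varphi)\approx\varphi$ of polynomial weight. The formula $\sigma\,\mathbf U\,x$ equals $\langle\neg\sigma\rangle x$ if $\neg\sigma$ recurs, and agrees late with $\mathrm{rec}(x)$ otherwise. Writing out both cases at every operator is exponential. We shall therefore use one case distinction for a whole sequence of operators.

**Chains and markers.** A *chain* $P$ is a composition of operators $s\wedge\cdot$, $s\vee\cdot$, $\langle s\rangle\cdot$, and $[s]\cdot$, where the $s$ are window formulas. We have $\|P[x]\|=\|P\|+\|x\|$ for a number $\|P\|$ independent of $x$. The *reach* $f_P$ is the composition of the functions $\nu_s$ of the operators $\langle s\rangle$ and $[s]$ of $P$, applying the outermost first. The value of $P[x]$ at $i$ is monotone in $x$ and depends only on the values of $x$ in $[i,f_P(i)]$.

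A *marker* is a recurring set that late does not contain two consecutive positions. For example, $m_\circ$ is a marker. For a marker $m$, let $\vec m(i)$ be its first position strictly after $i$. Then $\vec m(i)=\nu_m(\nu_{\neg m}(i))$ late. Define the chain
$$S^r_{m,e,u}=\bigl(\langle e\wedge\neg m\rangle\langle e\wedge m\rangle\bigr)^r\;\bigl([u\wedge\neg m][u\wedge m]\bigr)^r .$$
At late positions $i$, the formula $S^r_{m,e,u}[x]$ has the following meaning.

- If $e\approx u\approx\mathbf{ff}$, it says that $x$ holds at $i$.
- If $e\approx\mathbf{tt}$ and $u\approx\mathbf{ff}$, it says that $x$ holds somewhere in $[i,\vec m^{\,r}(i)]$.
- If $e\approx\mathbf{ff}$ and $u\approx\mathbf{tt}$, it says that $x$ holds throughout that interval.

We write $S^r_m$ for $S^r_{m,\mathbf{tt},\mathbf{ff}}$.

**Lemma 4.3.** From window formulas $m,g_1,\dots,g_N$ of weight at most $A$, with $N\ge2$, one can construct $m'$ of weight $N^{O(1)}A$ with the following property. If $m$ is a marker, then so is $m'$, and $\vec m\lesssim\vec m'$, and $\nu_{g_l}\lesssim(\vec m')^{4N}$ for all $l$.

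*Proof.* For a marker $p$ put $p\sqcup g=p\wedge S^1_p[g\vee\neg\mathrm{rec}(g)]$. This is a recurring subset of $p$, hence a marker. If $g$ recurs, then from every late position, two steps of this marker reach or pass a strictly later position of $g$.

Combine $m\sqcup g_1,\dots,m\sqcup g_N$ with $\sqcup$ along a binary tree of depth $\lceil\log N\rceil$. Each level multiplies the weight by a constant and at most doubles the number of steps needed. ∎

**Descriptions.** A *context* $C$ is an $\mathbf X$-free LTL formula with exactly one hole. It is *elementary* if it consists of one binary operator applied to the hole and to a formula, called its *side*.

**Definition 4.4.** Let $P$ be a chain and $e,u,z,o$ window formulas. The tuple $(P,e,u,z,o)$ *describes* $C$ on a word if $z\approx C(\mathbf{ff})$, $o\approx C(\mathbf{tt})$, and one of the following holds for all sets $x$.

- *Plain mode:* $e\approx u\approx\mathbf{ff}$ and $C(x)\approx P[x]$.
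- *Existential mode:* $e\approx\mathbf{tt}$, $u\approx\mathbf{ff}$, and $C(x)\approx o$ if $P[x]$ recurs, while $C(x)\approx z$ otherwise.
- *Universal mode:* $e\approx\mathbf{ff}$, $u\approx\mathbf{tt}$, and $C(x)\approx z$ if $\neg P[x]$ recurs, while $C(x)\approx o$ otherwise.

Since $C$ is monotone, in every mode
$$C(x)\approx z\vee(o\wedge y'),\tag{1}$$
where $y'$ is $P[x]$, $\mathrm{rec}(P[x])$, or $\neg\mathrm{rec}(\neg P[x])$, respectively. The next lemma is proved in the Appendix.

**Lemma 4.5.** Let $C$ be elementary with side $\sigma$. From a window formula $s$ one can construct a tuple of weight $O(\|s\|)$ that describes $C$ whenever $s\approx\sigma$. The reach of its chain is $\nu_s$, $\nu_{\neg s}$, or the identity.

In a composition of contexts, the result is decided by the innermost context that is not plain. The following lemma carries that decision through the remaining chains without copying the argument.

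**Lemma 4.6.** Let $C=C_N\circ\dots\circ C_1$ and $k\ge2$. Let tuples $(P_l,e_l,u_l,z_l,o_l)$ and window formulas $m,z,o$ have weight at most $A$, and put $\delta_l=P_l[\mathbf{tt}]\wedge\neg P_l[\mathbf{ff}]$. One can construct $P,e,u$ of weight $(Nk)^{O(1)}A$ with the following property. Suppose that

- the $l$-th tuple describes $C_l$ for each $l$, and $z\approx C(\mathbf{ff})$, $o\approx C(\mathbf{tt})$;
- $m$ is a marker, and $f_{P_l}\lesssim\vec m^{\,k}$ and $\nu_{\delta_l}\lesssim\vec m^{\,k}$ for each $l$.

Then $(P,e,u,z,o)$ describes $C$, and $f_P\lesssim\vec m^{\,4Nk}$.

*Proof.* Let $E_l$ say that some of the first $l-1$ tuples is not plain and that the first such tuple is existential. Define $U_l$ likewise for the universal mode. These are Boolean combinations of the $e_j,u_j$, of weight $O(NA)$. Put
$$P'_l[y]=(\neg E_l\vee\delta_l)\wedge\Bigl((U_l\wedge\neg\delta_l)\vee P_l\bigl[S^{2k+1}_{m,E_l,U_l}[y]\bigr]\Bigr).$$
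Let $P=P'_N\circ\dots\circ P'_1$, $e=E_{N+1}$, and $u=U_{N+1}$. The weight bound is immediate. Each $P'_l$ has reach $\lesssim\vec m^{\,3k+1}$, which gives the bound on $f_P$.

If all tuples are plain, then $P'_l[y]\approx P_l[y]$ for all $l$, and we are done. Otherwise let $p$ be the index of the first tuple that is not plain. We treat the existential mode; the universal mode is dual.

Put $y_p=P_p[\cdots P_1[x]\cdots]$. Up to $\approx$, the set $C(x)$ depends only on whether $y_p$ recurs. By monotonicity, $C(x)\approx o$ if it does, and $C(x)\approx z$ if it does not.

Suppose some $\delta_l$ with $l>p$ does not recur. Then $P_l[y]$ is independent of $y$ up to $\approx$. Hence so is $C_l(y)$, and $z\approx o$. In this case any chain satisfies the requirement.

Otherwise it suffices to show, for $l>p$, that $P'_l[y]\approx\delta_l\wedge P_l[S_m^{2k+1}[y]]$ recurs exactly when $y$ does. If $y\approx\mathbf{ff}$, this set agrees late with $\delta_l\wedge P_l[\mathbf{ff}]$, which is empty.

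Now let $y$ hold at a large position $q$. Let $i_0$ be the last position of $m$ with $\vec m^{\,2k}(i_0)\le q$, and put $i=\nu_{\delta_l}(i_0)$. Then
$$i_0\le i\le f_{P_l}(i)\le q<\vec m^{\,2k+1}(i_0).$$
So $S_m^{2k+1}[y]$ holds throughout $[i,f_{P_l}(i)]$. Since $\delta_l$ holds at $i$, so does $P'_l[y]$. Finally, $i$ tends to infinity with $q$. ∎

If we simply iterated Lemma 4.6, the number $k$ would grow, and the weights would become superpolynomial. To reset $k$ we need a marker with longer gaps. The next lemma either finds one or evaluates the whole formula.

A *skeleton* is a tree whose leaves are formulas, whose unary nodes are contexts, and whose binary nodes are binary LTL operators. It denotes a formula. *Data* for a skeleton consist of a window formula for each leaf and a tuple for each unary node. The data are *correct* on a word if these formulas agree late with their leaves and these tuples describe their contexts.

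**Lemma 4.7.** Let $K$ be a skeleton with $N$ nodes that denotes $\varphi$, and let $R\ge2$. From data for $K$ and a window formula $m$, all of weight at most $A$, one can construct window formulas $m^+$ and $v$ of weight $(NR)^{O(1)}A$. Whenever the data are correct and $m$ is a marker, they satisfy:

1. If $m^+$ recurs, it is a marker and $\vec m^{\,R}\lesssim(\vec m^+)^2$.
2. If $m^+$ does not recur, then $v\approx\varphi$.

*Proof.* For $b\ge0$, call a marker $p$ *$b$-sparse* if $\vec m^{\,2^b}(i)\le\vec p(i)$ at all late positions $i$ of $p$. In that case
$$\vec m^{\,r2^b}\lesssim\vec p^{\;r+1}\qquad\text{for all }r.\tag{2}$$
Put $\mathrm{thin}_b(x)=x\wedge\mathbf X\neg S_m^{2^b}[x]$. It has two properties.

- If $\mathrm{thin}_b(x)$ recurs, it is a $b$-sparse marker, and $\mathrm{thin}_{b'}(x)$ recurs for $0\le b'\le b$.
- Otherwise $\nu_x\lesssim\vec m^{\,2^b}$. For recurring $x$, this follows by considering the last position of $x$ before the given position.

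*Construction.* Let $F$ be a subtree of $K$, with $|F|$ nodes. Descend from its root, always into a largest child. This writes $F$ as $C_k\circ\dots\circ C_1$ applied to a leaf. Each $C_i$ is either a unary node or an elementary context whose side is a subtree $F_i$ with $|F_i|\le|F|/2$. Put $n_i=1$ in the first case and $n_i=1+|F_i|$ in the second. Let $d_i=1+\lfloor\log(|F|/n_i)\rfloor$. Then
$$d_i\ge1,\qquad 2^{d_i}\le 2|F|/n_i,\qquad\sum_i2^{-d_i}\le1.\tag{3}$$

For each *budget* $b\ge0$ we define a tentative value $V(F,b)$ and a tentative marker $M(F,b)$. The recursion is first on $|F|$ and then on $b$. Write
$$M^*(F,b)=\mathrm{first}\bigl(M(F,b),M(F,b-1),\dots,M(F,0)\bigr),$$
and $M^*(F,b)=m$ for $b<0$.

If $C_i$ is a unary node, let $(P_i,e_i,u_i,z_i,o_i)$ be its given tuple. Otherwise obtain this tuple from $V(F_i,b)$ by Lemma 4.5. Let $x_0^b$ be the given formula for the leaf, and put
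$$y_i^b=P_i[x_{i-1}^b],\qquad x_i^b=z_i\vee\Bigl(o_i\wedge S^{\,16^{d_i}+1}_{M^*(F,b-d_i),\,e_i,\,u_i}[y_i^b]\Bigr),\qquad V(F,b)=x_k^b .$$
Let $M(F,0)=m$. For $b>0$, let $M(F,b)$ be $\mathrm{first}$ applied to the following formulas, in any fixed order:

- $M(F_i,b)$ for every side $F_i$;
- $\mathrm{thin}_b(y_i^{b-d_i})$ and $\mathrm{thin}_b(\neg y_i^{b-d_i})$ for every $i$ with $d_i\le b$.

Put $\Gamma=\lceil\log R\rceil$ and $\Gamma'=\Gamma+2+2\lfloor\log N\rfloor$. The outputs are
$$m^+=\mathrm{first}\bigl(M(K,\Gamma),\dots,M(K,\Gamma')\bigr),\qquad v=V(K,\Gamma).$$

*Correctness.* Whenever $M(F,b)$ recurs, it is a $b$-sparse marker. With (2), this gives assertion 1.

Suppose $m^+$ does not recur. Consider the subtrees $F$ obtained from $K$ by repeatedly passing to sides. Call an integer $b$ *attained* at $F$ if $b\le0$ or $M(F,b)$ recurs. Call $\beta\ge0$ *good* at $F$ if, for each integer $d\ge0$, the interval $[\beta-2d,\beta-d]$ contains an attained integer. Zero is good, and good numbers are attained.

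A number attained at a side of $F$ is attained at $F$. Hence none of $\Gamma,\dots,\Gamma'$ is attained at any $F$. Let $\beta(F)$ be the largest good number below $\Gamma$. Then $\beta(F_i)\le\beta(F)$.

We claim that $V(F,b)$ agrees late with the formula denoted by $F$ for **all** $b\ge\beta=\beta(F)$. Assume this for the sides. We show by induction on $i$ that $x_i^b$ agrees late with $C_i\circ\dots\circ C_1$ applied to the leaf, for all $b\ge\beta$. This is clear for $i=0$. If it holds for $i-1$, all $y_i^b$ with $b\ge\beta$ agree late with one set $y$. Put $d=d_i$.

Suppose that $\mathrm{thin}_{\beta+2d}(y)$ or $\mathrm{thin}_{\beta+2d}(\neg y)$ recurs. Then every number in $[\beta+d,\beta+2d]$ is attained. It follows that $\beta'=\beta+2d$ is good, because $[\beta'-2d',\beta'-d']$ contains

- the attained number $\beta'-d'$, if $d'\le d$;
- the attained number $\beta$, if $d<d'\le2d$;
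- the interval $[\beta-2d'',\beta-d'']$ with $d''=d'-2d$, if $d'>2d$.

Since $\beta'\le\Gamma'$ and $\beta'$ is attained, we have $\beta'<\Gamma$. This contradicts the choice of $\beta$.

Therefore $\nu_y$ and $\nu_{\neg y}$ are both $\lesssim\vec m^{\,2^{\beta+2d}}$. As $\beta$ is good and $b\ge\beta$, the marker $M^*(F,b-d)$ is $b'$-sparse for some $b'\ge\max(0,\beta-2d)$. By (2), $16^d+1$ of its steps go at least as far as $2^{\beta+2d}$ steps of $m$. So the chain $S$ in $x_i^b$ computes $y$, $\mathrm{rec}(y)$, or $\neg\mathrm{rec}(\neg y)$, according to the mode. Equation (1) completes the induction and proves assertion 2.

*Weights.* For an absolute constant $c$, omitting undefined terms,
$$\|V(F,b)\|\le A+c\sum_i16^{d_i}\bigl(A+\|V(F_i,b)\|+\|M^*(F,b-d_i)\|\bigr),$$
$$\|M(F,b)\|\le A+c\sum_i\bigl(2^bA+\|M(F_i,b)\|+\|V(F,b-d_i)\|\bigr).$$
We show that both weights are at most $W=A|F|^\alpha2^{\alpha b}$ for a large constant $\alpha$. This is clear for leaves, so let $|F|\ge2$. By induction and (3), up to constant factors independent of $\alpha$:

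- the sides contribute $\sum_i(|F_i|/|F|)^{\alpha-4}W\le2^{5-\alpha}W$;
- the smaller nonnegative budgets contribute $\sum_i2^{(4-\alpha)d_i}W\le2^{5-\alpha}W$, since the bounds on the arguments of $M^*$ form a geometric series;
- the remaining terms contribute $|F|^52^bA\le2^{5-\alpha}W$.

A sufficiently large $\alpha$ closes the induction. Since $2^{\Gamma'}=O(RN^2)$, the weight bound follows. ∎

**Proposition 4.8.** For every $\mathbf X$-free formula $\varphi$ of length $n$, one can construct in polynomial time a window formula $\Theta(\varphi)\approx\varphi$ of weight $n^{O(1)}$.

*Proof.* We use recursion on $n$. Put $r_j=2^{2^j}$, and let $J\ge1$ be least with $n/r_J<2$.

*Skeletons.* We define skeletons $K_J,\dots,K_1$ for $\varphi$. The *size* of a skeleton node is the number of nodes of $\varphi$ that it represents. Let $K_J$ be the syntax tree. To obtain $K_j$ from $K_{j+1}$, repeatedly merge a leaf into its parent, or merge two adjacent unary nodes, whenever the result has size at most $n/r_j$. Merging a leaf into a binary parent gives an elementary context.

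When no merge is possible, each pair of either kind has total size above $n/r_j$. A node lies in at most two pairs of each kind. Hence $K_j$ has at most $2r_j$ leaves and at most $2r_j$ edges between unary nodes. It therefore has at most $10r_j$ nodes, and this bound also holds for $j=J$.

Every unary node of $K_j$ is a composition of *factors*. A factor is a unary node of $K_{j+1}$ or an elementary context with a side of length at most $n/r_j$. There are at most $N=10r_{j+1}=10r_j^2$ factors in total.

*Data and markers.* We construct data for $K_j$ and a formula $m_j$, maintaining this invariant:

> If $m_J,\dots,m_j$ all recur, then the data for $K_j$ are correct, $m_j$ is a marker, and every chain in these data has reach $\lesssim\vec m_j^{\,2}$.

The skeleton $K_J$ has no unary nodes. Its leaves are their own data, and $m_J=m_\circ$.

For $j<J$, use $\Theta$ recursively on the leaves of $K_j$, on the sides of the elementary factors, and on $C(\mathbf{ff})$ and $C(\mathbf{tt})$ for the unary nodes $C$ of $K_j$. All these formulas have length at most $2n/r_j\le n/2$. Then proceed as follows.

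1. Obtain tuples for the elementary factors by Lemma 4.5.
2. Apply Lemma 4.3 to $m_{j+1}$, the guards of the elementary factors, and the formulas $\delta$ of all factors. Pad this list with $\mathbf{tt}$ to $2N$ formulas, and call the result $m$.
3. Apply Lemma 4.6 with $m$ and $k=8N$ to obtain tuples for the unary nodes of $K_j$.
4. Apply Lemma 4.7 to $K_j$, $m$, and $R=4Nk$. Call its outputs $m_j$ and $v_j$.

The lemmas give the invariant. They also show that $v_j\approx\varphi$ if $m_J,\dots,m_{j+1}$ recur but $m_j$ does not.

The skeleton $K_1$ has at most 40 nodes. Evaluate it directly by (1) and Lemma 4.5, writing out the three modes at each node. This multiplies the weight by a constant and gives a formula $v_0$. If all $m_j$ recur, then $v_0\approx\varphi$.

Using the tests $\mathrm{rec}(m_j)$, let $\Theta(\varphi)$ select $v_j$ for the largest $j$ such that $m_j$ does not recur, and $v_0$ if there is no such $j$. Then $\Theta(\varphi)\approx\varphi$.

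*Weights.* Let $L(n)$ be the largest weight produced for inputs of length at most $n$. The objects built for $K_j$ have weight at most $A_j$, where $A_J=O(1)$ and
$$A_j=r_j^{O(1)}\bigl(A_{j+1}+L(2n/r_j)\bigr).$$
Since $r_1\cdots r_j<r_j^2$, there is a constant $c$ such that
$$L(n)\le c+\sum_{1\le j<J}r_j^{\,c}\,L(2n/r_j).$$
We have $2/r_j\le r_j^{-1/2}$. Choose $\alpha$ with $\sum_{j\ge1}r_j^{c-\alpha/2}\le1/2$. Induction gives $L(n)\le2cn^\alpha$. The running time obeys the same recurrence with a polynomial additive term. ∎

### Stage 2: Replacing recurrence tests by timers

In this stage we write LTL formulas with $\mathbf U$, $\mathbf X$, and unrestricted Boolean connectives.

**Definition 4.9.** Such a formula is *tame* on a word if $\neg\alpha$ recurs for each of its subformulas $\alpha\,\mathbf U\,x$. A *timer* is an expression
$$\tau=\alpha_1\,\mathbf U\,(\alpha_2\,\mathbf U\cdots(\alpha_k\,\mathbf U\,\square)\cdots),\qquad k\ge0.$$
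A tame timer has the *deadline* $\tau(i)=\nu_{\neg\alpha_k}(\cdots\nu_{\neg\alpha_1}(i)\cdots)$. It *covers* a set $x$ if $\nu_x\lesssim\tau$.

For tame $\tau$, the formula $\tau[x]$ holds at $i$ exactly when $x$ holds somewhere in $[i,\tau(i)]$. Thus $\tau[x]\approx\mathrm{rec}(x)$ if $\tau$ covers $x$. We write $\tau;\tau'$ for the timer $\tau[\tau'[\square]]$, whose deadline is $\tau'\circ\tau$.

**Lemma 4.10.** From formulas $x_1,\dots,x_N$ of length at most $A$, one can construct $N^2+1$ timers of length $(N+2)^{O(1)}A$. If all $x_l$ are tame, one of these timers is tame and covers every $x_l$.

*Proof.* Take $\square$ and the timers $\neg c_{j,t}\,\mathbf U\,(\neg x_j\,\mathbf U\,\square)$ for $1\le j,t\le N$. Here $c_{j,t}$ says that at least $t$ of the formulas $\neg x_j\,\mathbf U\,x_l$ hold (Fact 2.3).

If no $x_l$ recurs, $\square$ works. Otherwise let $t$ be the number of recurring $x_l$, and choose a recurring $x_j$ that maximizes $\nu_{x_j}(i)$ for infinitely many $i$. Then $c_{j,t}$ recurs. At each of its late positions $q$, every recurring $x_l$ occurs in $[q,\nu_{x_j}(q)]$. ∎

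**Gates and bits.** Fix a window formula $\theta$ in which $\mathbf X$ occurs only in atoms $\mathbf X^ka$. Its *gates* are $\theta$ itself and all occurrences of guards in it. Write $g\prec v$ if the gate $g$ lies properly inside the gate $v$.

The *level* of $g$ is $h(g)=1+\lfloor\log\|g\|\rfloor$. By the definition of weight, $g\prec v$ implies $h(g)<h(v)$. Gates of the same level are therefore disjoint, and
$$\text{at most }2^{k+1}\text{ gates }g\preceq v\text{ have level }h(v)-k.\tag{4}$$
For a set $D$ of gates, $D_{\le k}$ denotes its gates of level at most $k$.

We shall assign to each gate $g$ a formula $B_g$, its *bit*. The bit is *right at $i$* if its value at $i$ tells whether $g$ recurs. Given the bits, let $\widehat x$ arise from a subformula $x$ of $\theta$ by recursively replacing each $\langle g\rangle y$ with
$$\alpha_g\,\mathbf U\,\widehat y,\qquad\text{where }\alpha_g=B_g\wedge\neg\widehat g .$$
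If the bits of the guards in $x$ are right everywhere, then $\widehat x=x$. If they are right late, then $\widehat x\approx x$.

The timer $T_x$ bounds how far ahead $\widehat x$ looks. It is $\square$ for atoms and constants, and
$$T_{\neg x}=T_x,\qquad T_{x\wedge y}=T_{x\vee y}=T_x;T_y,\qquad T_{\langle g\rangle x}=T_g^+;T_x,\qquad T_g^+=(\alpha_g\,\mathbf U\,\square);T_g .$$
The proof of the following lemma is in the Appendix.

**Lemma 4.11.** Consider two assignments of bits under which every $\neg\alpha_g$ recurs. Suppose they agree on $[i,p]$ for all guards in $x$, and $T_x(i)\le p$ under one of them. Then both give the same deadline $T_x(i)$ and the same value of $\widehat x$ at $i$.

We use bits of two kinds. A *simple* bit has the form $B_g=\tau[\widehat g]$. The *cautious* bits for a set $Z$ of gates are
$$B_g=\tau[\widehat g]\wedge\neg\Bigl((\tau[\widehat g]\wedge\neg\widehat g)\;\mathbf U\;T_g[\mathrm{ch}_g]\Bigr),\qquad \mathrm{ch}_g=\bigvee_{g'\in Z,\ g'\prec g}\neg(B_{g'}\leftrightarrow\mathbf XB_{g'}).$$
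A cautious bit accepts an occurrence of $\widehat g$ only if the lower bits in $Z$ stay constant until that occurrence has been evaluated.

If the timers used are tame, so are all resulting formulas. Indeed, $\tau[\widehat g]\wedge\neg\widehat g$ fails infinitely often whether or not $\widehat g$ recurs, and $\alpha_g$ implies this formula.

We call $g$ *resolved* if all gates below it are resolved and it has a simple bit whose timer is tame and covers $g$. By induction, the bits of resolved gates are right late.

**Lemma 4.12.** Suppose each $g\preceq v$ has a simple or cautious bit with timer $\tau_g$. For an absolute constant $c$, the lengths of $\widehat v$, $B_v$, and $T_v^+$ are at most
$$\mu(v)=\sum_{g\preceq v}c^{\,h(v)-h(g)+1}\bigl(\|g\|+|\tau_g|\bigr).$$

*Proof.* Let $\lambda(g)$ be the largest of the three lengths for $g$. The definitions give
$$\lambda(g)\le c_0\Bigl(\|g\|+|\tau_g|+\sum_{g'\prec g}\lambda(g')\Bigr).$$
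Unfold this inequality. Fewer than $h(v)-h(g)$ gates lie strictly between $g\prec v$ and $v$, so $c=c_0+1$ suffices. ∎

Let $F_v$ be the deadline of $T_v^+$ when all bits are right everywhere. It is a composition of all $\nu_g$ with $g\preceq v$, and $F_g\le F_v$ for such $g$. Put $G_v=\vec m_\circ\circ F_v$. We say that $v$ *$d$-outlasts* a set $L$ of gates if
$$\nu_g\lesssim G_v^{\,d}\qquad\text{for all }g\in L.$$

If $v$ outlasts $L$, then resolving $v$ provides a timer for $L$. If it does not, then a timer for $L$ is infinitely often long enough to evaluate $v$. The next lemma recognizes those positions.

**Lemma 4.13.** Let $D$ be a downward closed set of gates of level at most $\ell$. Let $\ell-d\le k<\ell$, $L=D_{\le k}$, and $Z=D\setminus L$. From a timer $\tau$ and simple bits for $L$, one can construct $(|Z|+2^d)^{O(1)}$ timers, each of length at most
$$(|Z|+2^d)^{O(1)}\Bigl(|\tau|+\sum_{v\in Z}\mu(v)\Bigr),$$
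where $\mu$ uses $\tau$ for the gates of $Z$.

Suppose that the gates of $L$ are resolved and that $\tau$ is tame and covers them. Then one of the new timers is tame and covers all gates of $D$, provided that

1. $k=\ell-1$, or
2. no gate of $D$ $d$-outlasts $L$.

*Proof.* In case 1 we have $\widehat v\approx v$ for $v\in Z$. Apply Lemma 4.10 to these formulas, and take $\tau';\tau$ for each resulting timer $\tau'$.

For case 2, temporarily give the gates of $Z$ cautious bits with timer $\tau$. We consider only positions beyond which the bits of $L$ are right and no non-recurring gate holds.

*Claim A. Let $g\in Z$. If $B_g$ holds at $i$ and all bits below $g$ are right at $i$, then $g$ holds somewhere in $[i,\tau(i)]$. In particular, $g$ recurs.*

Let $q\le\tau(i)$ be the first position from $i$ on where $\widehat g$ holds. Then $\tau[\widehat g]$ holds throughout $[i,q]$, so $\tau[\widehat g]\wedge\neg\widehat g$ first fails at $q$. Since $B_g$ holds at $i$, the formula $\mathrm{ch}_g$ is false on $[i,T_g(q)]$. All bits below $g$ are therefore right on this interval. By Lemma 4.11, $g$ holds at $q$.

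*Claim B. For each $v\in Z$ there are infinitely many positions at which all bits of gates $g\preceq v$ are right.*

Write $G=G_v$. Since $\tau$ covers $L$ and $v$ does not $d$-outlast $L$, there are infinitely many $i$ with $\tau(i)>G^d(i)$. Fix one. We show for $t=0,\dots,d$ that the bits of the gates $g\preceq v$ of level at most $\ell-d+t$ are right on $[i,G^{d-t}(i)]$.

For $t=0$ these gates lie in $L$. For $t>0$, let $g\in Z$ be such a gate, let $j\in[i,G^{d-t}(i)]$, and put $p=G^{d-t+1}(i)$. The bits below $g$ are right on $[i,p]$, and
$$F_g(j)<G(j)\le p<\tau(j).$$
If $g$ does not recur, $B_g$ is false at $j$ by Claim A. If it recurs, put $q=\nu_g(j)$. By Lemma 4.11, $\widehat g$ and $g$ agree on $[j,q]$, and $T_g(q)=F_g(j)<p$. Since $\mathrm{ch}_g$ is false on $[j,p-1]$, the bit $B_g$ holds at $j$. This proves Claim B.

Now define
$$\Phi_v(i)=\sum\bigl\{\,2^{\ell-h(g)} : g\in Z,\ g\preceq v,\ B_g\text{ holds at }i\,\bigr\},$$
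with one summand for each such gate. Let $\Phi_v^*$ be the value of this sum when all its bits are right.

Suppose some of these bits are wrong at $i$. By Claim A, each minimal gate with a wrong bit recurs but has a false bit. Every other gate with a wrong bit lies above a minimal one. The summand of a gate exceeds the total of the summands of all gates above it. Hence $\Phi_v(i)<\Phi_v^*$.

For $v\in Z$ and $0\le t\le2^d|Z|$, use Fact 2.3 with repeated inputs to express $\Phi_v\ge t$ by a tame formula $x_{v,t}$. For $t=\Phi_v^*$, this formula recurs by Claim B. Wherever it holds, all bits of gates $g\preceq v$ are right. So if it holds at $i$ and $v$ recurs, Claim A gives an occurrence of $v$ in $[i,\tau(i)]$.

Apply Lemma 4.10 to all $x_{v,t}$. If $\tau'$ is tame and covers them, then $\tau';\tau$ covers both $Z$ and $L$. The bounds follow from Lemmas 4.10 and 4.12. ∎

The cost of Lemma 4.13 is polynomial in $|Z|$, so we cannot apply it to every whole level of $\theta$ in turn. Instead we apply it to regions with few gates near their top level. We choose the regions so that a step costs only $2^{O(\Delta)}$, where $\Delta$ is the decrease of a rank that starts at $O(\log\|\theta\|)$.

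**Proposition 4.14.** One can construct, in time polynomial in $\|\theta\|$, a list of $\|\theta\|^{O(1)}$ timers of length $\|\theta\|^{O(1)}$. On every word on which $m_\circ$ recurs, one of them is tame and covers all gates of $\theta$.

*Proof.* A *state* is a pair $(\mathcal P,\ell)$. Here $\mathcal P$ is a nonempty set of gates of distinct levels, $H$ denotes the least of these levels, and $\ell\le H$ is an integer. The *rank* of the state is $\eta=H+\ell$, and its *region* is
$$D=\{\,g : h(g)\le\ell,\text{ and }g\preceq p\text{ for some }p\in\mathcal P\text{ with }h(g)+h(p)\le2H\,\}.$$
Regions are downward closed. A gate of level $H-k$ in $D$ satisfies $g\preceq p$ for some $p\in\mathcal P$ of level at most $H+k$. Summing (4) over these $p$ and over the levels gives
$$\text{at most }2^{2k+3}\text{ gates of }D\text{ have level at least }H-k.\tag{5}$$

*Moves.* We start at $(\{\theta\},h(\theta))$, whose region contains all gates, and stop when the region is empty. Put $d=H-\ell$. There are three kinds of moves.

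- (a) If $d=0$, move to $(\mathcal P,\ell-1)$.
- (b) If $d>0$, we may move to $(\mathcal P,\ell-d)$.
- (c) If $d>0$, we may choose $v\in D$ and $k\in[\ell-d,\ell]$, and move to $(\mathcal P\cup\{v\},h(v))$.

Neither $H$ nor $\ell$ increases. The rank stays nonnegative and decreases by some $\Delta\ge\max(1,d)$. In move (c) we also have $\Delta\ge H-h(v)$.

*Timers.* Number the states of a sequence of moves $0,\dots,q$, and index their parameters accordingly. We construct timers $\tau_q,\dots,\tau_0$, starting with $\tau_q=\square$. To *assign* a timer to a set of gates means to give a simple bit with that timer to each of its gates that has none yet. Step $j$ builds $\tau_j$ according to the move out of state $j$.

- (a) Apply Lemma 4.13, case 1, with parameter 1 and timer $\tau_{j+1}$.
- (b) Apply Lemma 4.13, case 2, with parameter $d$, $L=D_{j+1}$, and timer $\tau_{j+1}$.
- (c) All gates $g\preceq v$ lie in $D_{j+1}$ and so already have bits. Let $\rho$ be the $d$-fold repetition of the timer
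$$T_v^+;\bigl(m_\circ\,\mathbf U\,(\neg m_\circ\,\mathbf U\,\square)\bigr),$$
and assign it to $(D_j)_{\le k}$. If $k<\ell_j$, apply case 1 with $\rho$ to obtain a timer $\rho'$ for $(D_j)_{\le k+1}$, and assign it to that set. If $k+1<\ell_j$, apply case 2 with $\rho'$ and parameter $d$ to obtain a timer for $D_j$. The last timer built is $\tau_j$.

At the end of step $j$, assign $\tau_j$ to $D_j$. Our list consists of the timers $\tau_0$ for all sequences of moves and all choices among the outputs of Lemma 4.13.

*Correctness.* Given a word, choose the moves as follows. When $d>0$, take move (b) if no gate of $D$ $d$-outlasts $D_{\le\ell-d}$. Otherwise take move (c), with $k\le\ell$ as large as possible such that some $v\in D$ $d$-outlasts $D_{\le k}$.

By downward induction on $j$, the outputs of Lemma 4.13 can be chosen so that $\tau_j$ is tame and covers $D_j$, and every gate with an assigned bit is resolved. For moves (a) and (b), this is the lemma itself. In move (c), the deadline of $\rho$ agrees late with $G_v^{\,d}$, so $\rho$ covers $(D_j)_{\le k}$. The maximality of $k$ gives the hypothesis of case 2 for $(D_j)_{\le k+1}$. Thus $\tau_0$ covers every gate.

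*Number of timers.* In a step of rank decrease $\Delta$, the gate $v$ and all gates of the sets $Z$ have level at least $H-2\Delta$. By (5), there are $2^{O(\Delta)}$ such gates. So there are at most $\kappa^\Delta$ choices for a step of decrease $\Delta$, for a constant $\kappa$. Induction on the rank gives at most $(2\kappa)^{\eta_0}$ choices altogether. This is polynomial, because $\eta_0=2h(\theta)=O(\log\|\theta\|)$.

*Length of timers.* The following estimate holds for all choices. Let $t_j$ be the greatest length of a timer built in step $j$. Put $t_q=1$, $\eta_{q+1}=0$, and $\Delta_j=\eta_j-\eta_{j+1}$.

Let $g\preceq v\in D_j$, and suppose $g$ receives its simple bit in step $l\ge j$. Then $g\notin D_{l+1}$. Choose $p\in\mathcal P_j\subseteq\mathcal P_{l+1}$ with $v\preceq p$ and $h(v)+h(p)\le2H_j$. Since $g\notin D_{l+1}$, either $h(g)>\ell_{l+1}$ or $h(g)+h(p)>2H_{l+1}$. In both cases
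$$h(v)-h(g)\le2(\eta_j-\eta_{l+1}).\tag{6}$$

We can now bound the contributions to $\mu(v)$ in step $j$, using (4).

- By (6), the timers assigned in step $l>j$ contribute $2^{O(\eta_j-\eta_{l+1})}t_l$.
- The terms $\|g\|$ contribute $2^{O(h(v))}\le2^{O(\eta_j)}$.
- Every remaining gate has a cautious bit or receives its bit in step $j$. It lies at most $2\Delta_j$ levels below $v$. These gates contribute $2^{O(\Delta_j)}$ times the length of $\tau_{j+1}$ or of a timer built earlier in the step.

A step builds at most three timers in succession, each with a further factor $2^{O(\Delta_j)}$. Enlarging $\kappa$, we obtain
$$t_j\le\sum_{l=j+1}^{q}\kappa^{\eta_j-\eta_{l+1}}\,t_l .$$
This implies $t_j\le(2\kappa)^{\eta_j+\eta_{j+1}}$. Indeed, the ranks are strictly decreasing, so downward induction gives
$$t_j\le\kappa^{\eta_j}\sum_{l>j}\kappa^{\eta_l}2^{\eta_l+\eta_{l+1}}\le\kappa^{\eta_j+\eta_{j+1}}2^{\eta_{j+1}}\sum_{l>j}2^{\eta_l}\le(2\kappa)^{\eta_j+\eta_{j+1}}.$$
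Hence all timers have length $\|\theta\|^{O(1)}$. Enumerating the choices takes polynomial time. ∎

### Stage 3: Assembling the normal form

Let $\varphi$ be $\mathbf X$-free and of length $n$. Consider formulas $\beta_\psi\in\Pi_1$, one for each subformula $\psi$ with top operator $\mathbf U$ or $\mathbf M$. Call this family *adequate* on a word if $\beta_\psi$ holds late when $\psi$ recurs, and holds nowhere otherwise. The next lemma is the rewriting of [15], with these formulas in place of guessed truth values.

**Lemma 4.15.** From a family of formulas $\beta_\psi$ of length at most $A$, one can construct $\varphi^\beta\in\Sigma_2$ of length $O(n^2A)$. It agrees with $\varphi$ on every word on which the family is adequate.

*Proof.* Define $\psi^-\in\Pi_1$ homomorphically, except that
$$\psi^-=(\psi_1^-\,\mathbf W\,\psi_2^-)\wedge\beta_\psi\ \text{ for }\psi=\psi_1\,\mathbf U\,\psi_2,\qquad \psi^-=(\psi_1^-\,\mathbf R\,\psi_2^-)\wedge\beta_\psi\ \text{ for }\psi=\psi_1\,\mathbf M\,\psi_2.$$
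A recurring $\mathbf U$- or $\mathbf M$-formula agrees everywhere with its weak version. By induction, $\psi^-$ therefore implies $\psi$ at every position, and $\psi^-\approx\psi$.

Define $\psi^\beta$ homomorphically, except that
$$(\psi_1\,\mathbf W\,\psi_2)^\beta=\psi_1^\beta\,\mathbf U\,(\psi_2^\beta\vee\mathbf G\psi_1^-),\qquad(\psi_1\,\mathbf R\,\psi_2)^\beta=(\psi_1^\beta\vee\mathbf G\psi_2^-)\,\mathbf M\,\psi_2^\beta .$$
The formula $\mathbf G\psi^-$ implies $\mathbf G\psi$. Conversely, if $\mathbf G\psi$ holds at a position, then $\mathbf G\psi^-$ holds at some later one. So $\psi^\beta$ and $\psi$ agree everywhere, by induction. Each node of $\varphi$ adds at most one formula $\psi^-$, of length $O(nA)$. ∎

### The Polynomial Normalization Theorem

**Theorem 4.16.** Every LTL formula of length $n$ is equivalent to a formula in normal form of length $n^{O(1)}$. This formula belongs to $\Delta_2$ and can be computed in polynomial time.

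*Proof.* We may assume that $\varphi$ is $\mathbf X$-free and that every proposition of $Ap$ occurs in it.

For a formula $x$ of the kind used in Stage 2, push negations to the literals. Let $x^\Sigma\in\Sigma_1$ result from replacing every $\mathbf R$ by $\mathbf M$. Let $x^\Pi\in\Pi_1$ result from replacing every $\mathbf U$ by $\mathbf W$. If $x$ is tame, these three formulas agree everywhere.

*Words that are not eventually constant.* Fix $a\in Ap$. Let $\theta$ be the conjunction of the formulas $x_\psi=\mathrm{rec}(\Theta(\psi))$ over all subformulas $\psi$ of $\varphi$. Push $\mathbf X$ to the atoms, using $\mathbf X\langle g\rangle x\equiv\langle\mathbf Xg\rangle\mathbf Xx$. This at most squares the weight, which remains polynomial by Proposition 4.8.

For each timer $\tau$ from Proposition 4.14, give every gate the simple bit $B_g=\tau[\widehat g]$. These bits have polynomial length by Lemma 4.12. Put
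$$\gamma=\mathbf Fm_\circ\wedge\bigwedge_{\alpha\,\mathbf U\,x\text{ in }B_\theta}\mathbf F(\neg\alpha)^\Sigma,\qquad \chi=\bigwedge_g(B_g\leftrightarrow\mathbf XB_g)^\Pi,\qquad\beta_\psi=\mathbf G\,(\widehat{x_\psi})^\Pi .$$
The disjunct for $(a,\tau)$ is
$$\mathbf{GF}\gamma\wedge\bigl(\mathbf{FG}\chi\wedge\varphi^\beta\bigr).$$

Suppose a word satisfies $\mathbf{GF}\gamma\wedge\mathbf{FG}\chi$. Then $m_\circ$ recurs. By induction on subformulas, $B_\theta$ is tame, and hence so are all the bits. Each $B_g$ is eventually constant. It recurs exactly when $\widehat g$ does, so $B_g\approx\mathrm{rec}(\widehat g)$. By induction on gates, all bits are right late. Thus $\widehat{x_\psi}\approx\mathrm{rec}(\psi)$, the family $\beta$ is adequate, and $\varphi^\beta$ agrees with $\varphi$ on this word.

Conversely, take a word that is not eventually constant. Choose $a$ such that $m_\circ$ recurs, and a listed timer that is tame and covers all gates. All gates are then resolved, so the word satisfies $\mathbf{GF}\gamma\wedge\mathbf{FG}\chi$.

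*Eventually constant words.* Obtain a propositional formula $\psi^0$ from $\psi$ by replacing $\mathbf W$ with $\vee$, $\mathbf M$ with $\wedge$, and each $\mathbf U$- or $\mathbf R$-formula with its right argument. On eventually constant words, $\psi^0\approx\psi$, and the family $\beta_\psi=\mathbf G\psi^0$ is adequate. With this family, add the disjunct
$$\mathbf{GF}\,\mathbf{tt}\wedge\Bigl(\mathbf{FG}\bigwedge_{a\in Ap}(a\leftrightarrow\mathbf Xa)^\Pi\wedge\varphi^\beta\Bigr).$$

Every disjunct implies $\varphi$, and every model of $\varphi$ satisfies some disjunct. There are polynomially many disjuncts, each of polynomial length and constructible in polynomial time. ∎

## 5 Summary of the Normalization Algorithm

On input $\varphi$, the algorithm performs these steps.

1. Push $\mathbf X$ to the literals and treat the resulting atoms as propositions.
2. For each proposition $a$, translate all subformulas into window formulas, using $a\wedge\mathbf X\neg a$ as the initial marker (Proposition 4.8).
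3. List the timers for the recurrence tests of these formulas (Proposition 4.14).
4. For each timer, write a disjunct that checks the timer and uses it to evaluate $\varphi$.
5. Add the disjunct for eventually constant words and restore the atoms.

The algorithm is syntactic and performs no satisfiability or equivalence tests. Each choice that depends on the word is made by the output formula itself.

## 6 Extensions

**Dual normal form.** Apply Theorem 4.16 to the negation of $\varphi$ and negate the result. This gives an equivalent conjunction of polynomial length whose conjuncts are $\mathbf{FG}\gamma\vee\pi$, with $\gamma\in\Pi_1$ and $\pi\in\Pi_2$. Each conjunct is the disjunction of a persistence formula and a recurrence formula, as in the classical shape of reactivity properties.

**Alternating automata.** Sickert and Esparza [15] translate $\Delta_2$-formulas into very weak alternating automata with linearly many states, in which every path alternates at most once between accepting and rejecting states. By Theorem 4.16, every LTL formula has such an automaton with polynomially many states.

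**Past subformulas.** Suppose past operators occur only inside subformulas without future operators. We can treat those subformulas as propositions, normalize, and substitute back. The polynomial bound therefore also holds for such specifications, with pure past formulas in the role of literals.

## 7 Conclusions

We have shown that the collapse of the syntactic hierarchy of LTL to $\Delta_2$ costs only a polynomial in length and in time. Further alternation between strong and weak operators thus gives at most a polynomial gain in succinctness. The exponential cost of the earlier direct procedures comes from enumerating sets of recurring subformulas, and deadlines make that enumeration unnecessary.

We have not optimized the degree of the polynomial, which is large, and we have not implemented the procedure. We expect the rewrite system of [6] to remain preferable on small inputs. Determining the optimal degree, and finding a polynomial procedure as simple as that system, are left open.

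## Appendix

**Proof of Lemma 4.5.** For conjunction and disjunction, take the chain $s\wedge\cdot$ or $s\vee\cdot$, with $e=u=\mathbf{ff}$. For the temporal operators use the following table.

| $C(x)$ | $P[x]$ | $e$ | $u$ |
|---|---|---|---|
| $\sigma\,\mathbf U\,x$ or $\sigma\,\mathbf W\,x$ | $\langle\neg s\rangle x$ | $\neg\mathrm{rec}(\neg s)$ | $\mathbf{ff}$ |
| $x\,\mathbf M\,\sigma$ or $x\,\mathbf R\,\sigma$ | $\langle\neg s\rangle(s\wedge x)$ | $\neg\mathrm{rec}(\neg s)$ | $\mathbf{ff}$ |
| $\sigma\,\mathbf R\,x$ or $\sigma\,\mathbf M\,x$ | $[s]x$ | $\mathbf{ff}$ | $\neg\mathrm{rec}(s)$ |
| $x\,\mathbf W\,\sigma$ or $x\,\mathbf U\,\sigma$ | $[s]\,(s\vee x)$ | $\mathbf{ff}$ | $\neg\mathrm{rec}(s)$ |

If the guard recurs, Definition 2.2 gives $C(x)\approx P[x]$, and the mode is plain.

Otherwise $P[x]\approx x$. In each of the first two rows, the first context then agrees late with $\mathrm{rec}(x)$ and the second with $\mathbf{tt}$. In each of the last two rows, the first agrees late with $\neg\mathrm{rec}(\neg x)$ and the second with $\mathbf{ff}$. All these cases satisfy Definition 4.4.

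Finally, each of $C(\mathbf{ff})$ and $C(\mathbf{tt})$ is equivalent to one of $\mathbf{tt},\mathbf{ff},\sigma,\mathbf F\sigma,\mathbf G\sigma$. For $z$ and $o$, take the corresponding formula among $\mathbf{tt},\mathbf{ff},s,\mathrm{rec}(s),\neg\mathrm{rec}(\neg s)$. ∎

**Proof of Lemma 4.11.** We use induction on $x$, for all $i$ at once. Deadlines refer to the assignment under which $T_x(i)\le p$. Atoms, constants, and negations are immediate.

For $x=y\wedge y'$ or $x=y\vee y'$, we have $T_{y'}(T_y(i))\le p$. Hence $T_y(i)\le p$ and $T_{y'}(i)\le p$. Apply the induction hypothesis to $y$ at $i$, and to $y'$ at both $i$ and $T_y(i)$.

For $x=\langle g\rangle y$, let $q$ be the first position from $i$ on where $\alpha_g$ fails. Then $T_y(T_g(q))\le p$. So $T_g(j)\le p$ and $T_y(j)\le p$ for all $j\in[i,q]$. By induction, both assignments give the same values to $\widehat g$ and $\widehat y$ on $[i,q]$. Thus $\alpha_g$ first fails at $q$ under both, and the values of $\alpha_g\,\mathbf U\,\widehat y$ at $i$ agree. The induction hypothesis for $g$ at $q$ and for $y$ at $T_g(q)$ shows that the deadlines agree as well. ∎
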